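\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ga}{\mathfrak{a}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the mixed Lefschetz theorems]{An Elementary Proof of the Mixed Lefschetz Theorems and Hodge-Riemann Bilinear Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattani proved that, in a polarized Hodge-Lefschetz module, the Hard Lefschetz Theorem and the Hodge-Riemann bilinear relations persist when the power of one polarizing operator is replaced by a product of different ones. His proof rests on the Descent Lemma of Cattani, Kaplan and Schmid, which comes from the theory of variations of Hodge structure. We give a self-contained proof that uses only linear algebra, the continuity of the signature, and the sign of one derivative.
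\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $k$. For cohomology classes $\alpha,\beta$ with $\deg\alpha=d$, put
\begin{equation}\label{geomform}
Q(\alpha,\beta)\ =\ (-1)^{d(d-1)/2}\int_X\alpha\cup\beta .
\end{equation}
The Hard Lefschetz Theorem (HLT) and the Hodge-Riemann bilinear relations (HRR) describe how the powers of a K\"ahler class act on cohomology \cite[Chapter 6]{voisin}:

\begin{theorem}[{\bf HLT and HRR}]\label{classical}
Let $\omega$ be a K\"ahler class and $0\le m\le k$. Multiplication by $\omega^m$ is an isomorphism $H^{k-m}(X,\C)\to H^{k+m}(X,\C)$. If $\alpha\in H^{p,q}(X)$ is nonzero, $p+q=k-m$ and $\omega^{m+1}\alpha=0$, then $i^{p-q}Q(\alpha,\omega^m\bar\alpha)>0$.
\end{theorem}

Such statements also hold for the monodromy of a degenerating polarized Hodge structure and for the intersection cohomology of a convex polytope. In each setting the admissible $\omega$ fill a convex cone, and the factors of $\omega^m$ can be chosen independently in that cone. For manifolds the result reads:

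\begin{theorem}[{\bf Mixed HLT and HRR}]\label{geommixed}
Let $\omega_1,\dots,\omega_{m+1}$ be K\"ahler classes, $0\le m\le k$, and put $\Omega=\omega_1\cdots\omega_m$. Multiplication by $\Omega$ is an isomorphism $H^{k-m}(X,\C)\to H^{k+m}(X,\C)$. If $\alpha\in H^{p,q}(X)$ is nonzero, $p+q=k-m$ and $\omega_{m+1}\Omega\,\alpha=0$, then $i^{p-q}Q(\alpha,\Omega\,\bar\alpha)>0$.
\end{theorem}

The mixed relations were formulated by Gromov \cite{gromov}, who proved special cases. Timorin treated the linear case \cite{timorin1} and simple polytopes \cite{timorin2}, and Dinh and Nguy\^en \cite{dn} proved Theorem~\ref{geommixed}. Cattani \cite[Theorems 4.2--4.4]{cattani} then showed that the mixed statements hold in every polarized Hodge-Lefschetz module, which covers all of these settings at once.

Cattani's argument iterates the Descent Lemma \cite[Lemma 1.16]{cks}, known as the vanishing cycle theorem in \cite{kk}. This lemma says that the image of a polarizing operator is again a polarized module. It carries the whole difficulty, and its proof in \cite[\S2]{cks} goes through variations of Hodge structure. Recent treatments still pass through this lemma; see \cite[Lemma 4.5]{ahl}, \cite[Lemma 2.1]{ae} and \cite{hu,lz}. For Artinian Gorenstein algebras of codimension two, McDaniel \cite{mcdaniel} has a different proof, based on Hessians and total positivity. We know of no earlier elementary proof for general modules.

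In this note we prove Cattani's theorems in full, without appeal to any outside result. Let $T$ and $N$ lie in the polarizing cone of a module $V$. It is immediate that $T$ polarizes the image $TV$. Move from $T$ towards $N$, and consider the first point at which HLT fails on $TV$. A vector witnessing the failure is \emph{primitive in $V$}. The HRR in $V$ then determine the sign of the derivative of its Hodge-Riemann norm in $TV$, and this sign shows that the norm was negative just before the failure. That is impossible.

Several ingredients are borrowed. The module $TV$ and its form come from \cite{cks,kk}, and the iteration is that of \cite{cattani}. Propagating HRR along a path on which HLT holds is a standard device, as is recognizing a vector in the kernel of a Lefschetz map as a primitive vector of another module; see \cite{mcmullen,timorin1,timorin2,dcm}. In those works the second device carries information from a face or hyperplane section to the ambient object, and we use it in the opposite direction. The derivative of a family of forms, restricted to the kernel, is the crossing form of spectral flow \cite{rs}. Our contribution is the observation that in the descent problem this crossing form is definite, and that this suffices to prove descent.

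The note has three further sections. In \S2 we recall the definitions and absorb the Hodge decomposition into a real bilinear form. In \S3 we prove descent for operators in the polarizing cone. The mixed theorems are deduced in \S4.

\section{Polarized Hodge-Lefschetz modules}

Fix a finite-dimensional real vector space $\ga$. By a \emph{module} we mean a finite-dimensional graded real vector space $V=\bigoplus_{\ell\in\mathbb Z}V_\ell$ on which $\ga$ acts linearly by commuting operators of degree $-2$.

\begin{definition}
An element $N\in\ga$ is \emph{Lefschetz} on $V$ if $N^\ell\colon V_\ell\to V_{-\ell}$ is bijective for all $\ell\ge0$. For any $N\in\ga$ and $\ell\ge 0$, the \emph{primitive subspace} is $P_\ell(N)=V_\ell\cap\ker N^{\ell+1}$.
\end{definition}

Suppose that, for one given $\ell\geq 0$, the map $N^{\ell+2}\colon V_{\ell+2}\to V_{-\ell-2}$ is bijective. Then
\begin{equation}\label{projector}
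\pi_N\ =\ 1-N\,\bigl(N^{\ell+2}|_{V_{\ell+2}}\bigr)^{-1}N^{\ell+1}
\end{equation}
projects $V_\ell$ onto $P_\ell(N)$ with kernel $NV_{\ell+2}$, so that
\begin{equation}\label{lefdec}
V_\ell\ =\ P_\ell(N)\oplus NV_{\ell+2}.
\end{equation}
The projector $\pi_N$ depends smoothly on $N$ in the open set where it is defined.

\begin{definition}[{\cite[Definition 2.3]{cattani}}]\label{phl}
Let $V$ be a module, $N_0\in\ga$, and let $Q$ be a nondegenerate $(-1)^k$-symmetric real bilinear form on $V$ for which every element of $\ga$ is skew-adjoint. The data $(V,Q,\ga,N_0)$ form a \emph{polarized Hodge-Lefschetz module} of weight $k$ if:
\begin{enumerate}
\item $V_\C=\bigoplus_{0\le p,q\le k}V^{p,q}$, with $\overline{V^{p,q}}=V^{q,p}$ and $(V_\ell)_\C=\bigoplus_{p+q=k+\ell}V^{p,q}$;
\item $\ga$ maps $V^{p,q}$ into $V^{p-1,q-1}$;
\item $N_0$ is Lefschetz;
\item for each $\ell\ge0$, the form $Q(\cdot,N_0^\ell\,\cdot)$ polarizes the Hodge structure on $P_\ell(N_0)$.
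\end{enumerate}
\end{definition}

Let $J$ be the Weil operator, which acts on $V^{p,q}$ as $i^{p-q}$. It is real, preserves each $V_\ell$, and commutes with $\ga$. Condition (4) says that $Q(J\,\cdot,N_0^\ell\,\cdot)$ is symmetric and positive definite on $P_\ell(N_0)$.

The \emph{polarizing cone} of \cite{cattani} is the largest convex cone of Lefschetz elements containing $N_0$. Our proof applies to any convex set of Lefschetz elements containing $N_0$.

\medskip
\noindent{\bf Example (K\"ahler manifolds).} Take $V_\ell=H^{k-\ell}(X,\R)$, $V^{p,q}=H^{k-q,k-p}(X)$, the form \eqref{geomform}, and the real $(1,1)$-classes for $\ga$. By Theorem~\ref{classical} this is a polarized Hodge-Lefschetz module for any K\"ahler class $N_0$, and the K\"ahler cone is a convex set of Lefschetz elements.

\medskip
\noindent{\bf Example (Polytopes).} For a $k$-dimensional convex polytope $\Delta$, rational or not, take $V_\ell=\mathrm{IH}^{k-\ell}(\Delta)$, with all classes of type $(p,p)$ and the intersection pairing signed as in \eqref{geomform}. Let $\ga$ consist of the conewise linear functions on the normal fan. Karu \cite{karu} proved conditions (3) and (4) for every strictly convex $N_0$.

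\medskip
The bigrading will enter only through $J$. We therefore work with the following purely real structure.

\begin{definition}\label{pairing}
A \emph{pairing} on a module $V$ is a nondegenerate real bilinear form $B$ such that $B(V_a,V_b)=0$ for $a+b\ne0$ and
\begin{align}
B(Nu,v)&=-B(u,Nv) &&(N\in\ga),\label{skew}\\
B(v,u)&=(-1)^\ell B(u,v) &&(u\in V_\ell).\label{sym}
\end{align}
An element $N\in\ga$ \emph{polarizes} $(V,B)$ if $B(v,N^\ell v)>0$ for all $\ell\ge0$ and all nonzero $v\in P_\ell(N)$.
\end{definition}

For a pairing, $\dim V_\ell=\dim V_{-\ell}$, and $B(\cdot,N_1\cdots N_\ell\,\cdot)$ is symmetric on $V_\ell$ for all $N_1,\dots,N_\ell\in\ga$. If $N$ polarizes, then so do its positive multiples. Moreover $N$ is then Lefschetz, since a vector $v\in V_\ell$ with $N^\ell v=0$ is primitive and has $B(v,N^\ell v)=0$.

Write $b_\ell^N=B(\cdot,N^\ell\,\cdot)$ on $V_\ell$. From \eqref{skew} alone we get
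\begin{equation}\label{orth}
b^N_\ell(v,Nw)=b^N_\ell(Nw,v)=0,\qquad b^N_\ell(Nw,Nw')=-b^N_{\ell+2}(w,w')
\end{equation}
for $v\in P_\ell(N)$ and $w,w'\in V_{\ell+2}$.

\begin{lemma}\label{weil}
Let $(V,Q,\ga,N_0)$ be a polarized Hodge-Lefschetz module. Put $B(u,v)=Q(Ju,v)$ on each $V_\ell\times V_{-\ell}$, and $B(V_a,V_b)=0$ for $a+b\neq0$. Then $B$ is a pairing and $N_0$ polarizes $(V,B)$.
\end{lemma}

\begin{proof}
Since $J$ commutes with $\ga$, \eqref{skew} holds. Let $\ell\ge 0$ and $b_\ell=b_\ell^{N_0}$. By (4), $b_\ell$ is symmetric and positive definite on $P_\ell(N_0)$. By \eqref{lefdec} and \eqref{orth}, $b_\ell$ is the orthogonal sum of this restriction and a copy of $-b_{\ell+2}$. Descending induction shows that $b_\ell$ is symmetric and nondegenerate on $V_\ell$. Hence, for $u,w\in V_\ell$,
\[
B(N_0^\ell w,u)=(-1)^\ell b_\ell(w,u)=(-1)^\ell B(u,N_0^\ell w).
\]
As $N_0^\ell\colon V_\ell\to V_{-\ell}$ is bijective, $B$ satisfies \eqref{sym} and is nondegenerate.
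\end{proof}

\section{Descent along a polarizing element}

Throughout this section $V$ is a module with a pairing $B$. We begin with the usual continuity argument.

\begin{lemma}\label{continuity}
Let $S\subset\ga$ be a convex set of Lefschetz elements. If one element of $S$ polarizes $(V,B)$, then all do.
\end{lemma}

\begin{proof}
Fix $\ell\ge0$. For $N\in S$ the symmetric form $b_\ell^N$ is nondegenerate on $V_\ell$. By \eqref{lefdec} and \eqref{orth} it is nondegenerate on $P_\ell(N)$. These subspaces are the images of the continuous family of projectors \eqref{projector}, so they form a vector bundle over the connected set $S$. The signature of $b_\ell^N$ on $P_\ell(N)$ is therefore constant.
\end{proof}

For $T\in\ga$, consider the module $\tilde V=TV$, graded by
\[
\tilde V_\ell\ =\ TV_{\ell+1}\ \subset\ V_{\ell-1},
\]
and the form
\begin{equation}\label{tildeB}
\tilde B(Tu,Tw)\ =\ B(u,Tw)\ =\ -B(Tu,w).
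\end{equation}
The two expressions on the right show that $\tilde B$ is well defined and nondegenerate. It vanishes on $\tilde V_a\times\tilde V_b$ for $a+b\neq0$, and it inherits \eqref{skew} because $T$ commutes with $\ga$. For $u\in V_{\ell+1}$ we have
\[
\tilde B(Tw,Tu)=-B(Tw,u)=(-1)^\ell B(u,Tw)=(-1)^\ell\tilde B(Tu,Tw).
\]
Thus $\tilde B$ is a pairing on $\tilde V$.

\begin{theorem}[{\bf Descent}]\label{descent}
Let $\CC\subset\ga$ be a convex set whose elements all polarize $(V,B)$, and let $T\in\CC$. Then all elements of $\CC$ polarize $(\tilde V,\tilde B)$.
\end{theorem}

\begin{proof}
First, $T$ itself polarizes $\tilde V$. Indeed, if $u\in V_{\ell+1}$ and $Tu\ne0$ is $T$-primitive in $\tilde V_\ell$, then $T^{\ell+2}u=0$. So $u$ is $T$-primitive in $V_{\ell+1}$, and
\[
\tilde B(Tu,T^\ell Tu)=B(u,T^{\ell+1}u)>0 .
\]
By Lemma~\ref{continuity}, it remains to show that every $N\in\CC$ is Lefschetz on $\tilde V$.

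Suppose that some $N\in\CC$ is not. Failure of the Lefschetz property is the vanishing of a determinant, hence a closed condition. So we may replace $N$ by the point of the segment $[T,N]\subset\CC$ nearest to $T$ at which it fails. By Lemma~\ref{continuity}, all points of $[T,N)$ then polarize $\tilde V$. After rescaling,
\begin{equation}\label{ray}
N_t=N+tT\quad\text{polarizes $\tilde V$ for every $t>0$.}
\end{equation}
Let $\ell$ be the largest integer for which $N^\ell\colon\tilde V_\ell\to\tilde V_{-\ell}$ is not bijective. Then $\ell\ge1$, and there is a nonzero $v\in\tilde V_\ell$ with $N^\ell v=0$.

Regarded as an element of $V$, the vector $v$ lies in $V_{\ell-1}$ and is killed by $N^\ell$. In other words, \emph{$v$ is $N$-primitive in $V$}. Since $N$ polarizes $V$, formula \eqref{tildeB} gives
\begin{equation}\label{sign}
\tilde B(v,TN^{\ell-1}v)\ =\ -B(v,N^{\ell-1}v)\ <\ 0 .
\end{equation}

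By the maximality of $\ell$, the map $N^{\ell+2}\colon\tilde V_{\ell+2}\to\tilde V_{-\ell-2}$ is bijective. So the projector \eqref{projector} of $\tilde V_\ell$ is defined at $N_t$ for all $t$ near $0$. The vector $v_t=\pi_{N_t}v$ depends smoothly on $t$, is $N_t$-primitive in $\tilde V_\ell$, and equals $v$ at $t=0$. Put
\[
f(t)\ =\ \tilde B(v_t,N_t^\ell v_t).
\]
Then $f(0)=0$, and $f(t)\ge0$ for small $t>0$ by \eqref{ray}. On the other hand, the symmetry of $\tilde B(\cdot,N^\ell\,\cdot)$ gives
\[
f'(0)\ =\ 2\,\tilde B(\dot v_0,N^\ell v)+\ell\,\tilde B(v,TN^{\ell-1}v).
\]
The first term vanishes because $N^\ell v=0$, and the second is negative by \eqref{sign}. So $f'(0)<0$, a contradiction.
\end{proof}

\begin{rem}
The smallest instance is familiar. Let $T$ and $N$ be K\"ahler classes on a surface, and take $\ell=1$ and $v=T$. If $T\cdot N$ were zero, the Hodge index theorem would give $T^2<0$, and so $T\cdot(N+tT)<0$ for $t>0$. In general one must also correct $v$ to the primitive vector $v_t$, but this correction does not affect $f$ to first order.
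\end{rem}

\begin{rem}
The Descent Lemma of \cite{cks} also allows $T$ on the boundary of the polarizing cone. We do not reprove that case, which is not needed for the mixed theorems.
\end{rem}

\section{The mixed Lefschetz theorems and bilinear relations}

All three mixed theorems follow from one inequality.

\begin{lemma}\label{key}
Let $V$ be a module with a pairing $B$, and let $\CC\subset\ga$ be a convex set whose elements all polarize $(V,B)$. Let $m\ge0$ and $T_1,\dots,T_{m+1}\in\CC$. If $v\in V_m$ is nonzero and $T_1\cdots T_{m+1}v=0$, then
\[
B(v,T_1\cdots T_m v)\ >\ 0 .
\]
\end{lemma}

\begin{proof}
We use induction on $m$, for all $(V,B)$ at once. For $m=0$ the claim holds because $T_1$ polarizes $V$. Let $m\ge1$ and put $\tilde V=T_1V$. The vector $w=T_1v\in\tilde V_{m-1}$ is nonzero, since $T_1^m$ is injective on $V_m$, and it is killed by $T_2\cdots T_{m+1}$. By Theorem~\ref{descent} the inductive hypothesis applies to $(\tilde V,\tilde B)$, and yields
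\[
B(v,T_1\cdots T_mv)=\tilde B(w,T_2\cdots T_m w)>0 .\qedhere
\]
\end{proof}

From now on, $(V,Q,\ga,N_0)$ is a polarized Hodge-Lefschetz module of weight $k$, and $\CC$ is its polarizing cone or any other convex set of Lefschetz elements containing $N_0$. Let $B$ be the pairing of Lemma~\ref{weil}. By Lemma~\ref{continuity} every element of $\CC$ polarizes $(V,B)$, so Lemma~\ref{key} applies. In the statements below, $m\ge0$ is arbitrary.

\begin{theorem}[{\bf Mixed HLT}]\label{mhlt}
For $T_1,\dots,T_m\in\CC$, the map $T_1\cdots T_m\colon V_m\to V_{-m}$ is an isomorphism.
\end{theorem}

\begin{proof}
A nonzero vector in the kernel would contradict Lemma~\ref{key} with $T_{m+1}=N_0$. The two spaces have the same dimension.
\end{proof}

\begin{theorem}[{\bf Mixed Lefschetz decomposition}]\label{mdec}
For $T_1,\dots,T_{m+1}\in\CC$,
\[
V_m\ =\ \bigl(V_m\cap\ker(T_1\cdots T_{m+1})\bigr)\oplus T_{m+1}V_{m+2}.
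\]
\end{theorem}

\begin{proof}
By Theorem~\ref{mhlt}, the composite
\[
V_{m+2}\xrightarrow{\ T_{m+1}\ }V_m\xrightarrow{\ T_1\cdots T_{m+1}\ }V_{-m-2}
\]
is bijective. Hence $V_m$ is the direct sum of the image of the first map and the kernel of the second.
\end{proof}

\begin{theorem}[{\bf Mixed HRR}]\label{mhrr}
Let $T_1,\dots,T_{m+1}\in\CC$, and let $v\in V^{p,q}$ with $p+q=k+m$ and $T_1\cdots T_{m+1}v=0$. Then
\[
i^{p-q}\,Q(v,T_1\cdots T_m\bar v)\ \ge\ 0,
\]
and equality holds only for $v=0$.
\end{theorem}

\begin{proof}
Put $\Omega=T_1\cdots T_m$ and write $v=x+iy$ with $x,y\in V_m$. The real operator $T_1\cdots T_{m+1}$ kills both $x$ and $y$. Since $B(\cdot,\Omega\,\cdot)$ is symmetric on $V_m$,
\[
i^{p-q}Q(v,\Omega\bar v)=Q(Jv,\Omega\bar v)=B(x,\Omega x)+B(y,\Omega y).
\]
By Lemma~\ref{key}, this is positive unless $x=y=0$.
\end{proof}

These three statements contain Theorems 4.2--4.4 of \cite{cattani}. In the first example of \S2 they give Theorem~\ref{geommixed}, and in the second they give the mixed HLT and HRR for arbitrary convex polytopes.

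\end{document}
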